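# LONG-RANGE EXCLUSION PROCESSES: THE INVARIANT MEASURES FOR AN ARBITRARY RANDOM WALK

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the long-range exclusion process driven by a random walk on $\mathbb Z^d$, or on any countably infinite Abelian group, whose steps generate the group. We prove that its invariant measures are exactly the mixtures of Bernoulli product measures. No condition is placed on the dimension, on the moments or drift of the walk, or on the measure. We also prove, for any irreducible chain, that the generator identity of Andjel and Guiol holds whether or not the full configuration is absorbing.

## 1. Results and notation

The long-range exclusion process goes back to Spitzer [12], and Liggett [10] constructed it for infinitely many particles; see [8] for a survey. One jump can cross an arbitrarily large occupied region, so the process is not Feller, and its invariant measures have been identified only in special cases. Our main result, Theorem 1.2, identifies all of them when the particles follow a random walk.

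Let $\mathbf S$ be a countably infinite set, $\mathbf X=\{0,1\}^{\mathbf S}$, and $(X_k)$ a Markov chain on $\mathbf S$ with transition matrix $p$. Vacant sites are called *holes*, and $e_x$ is the indicator of $x$. Each site carries a Poisson clock of rate one. When the clock rings at an occupied site $x$, the particle there follows the chain from $x$ until
$$\tau=\inf\{k\ge1: X_k=x\text{ or }\eta(X_k)=0\}.$$
It settles at $X_\tau$, and is lost if $\tau=\infty$. With the convention $e_{X_\infty}=0$, the formal generator is
$$Lf(\eta)=\sum_x\eta(x)\,\mathbb E^x\big[f(\eta-e_x+e_{X_\tau})-f(\eta)\big].$$
We write $\mathcal I$ for the set of invariant probability measures, $\nu_\rho$ for the Bernoulli measure of density $\rho$, and $\mathbf 1$ for the full configuration.

**Theorem 1.1.** *Let $p$ be irreducible, and let $\mu\in\mathcal I$ satisfy $\mu(\{\mathbf 1\})=0$. Then $Lf\in \mathbf L^1(\mu)$ and $\int Lf\,d\mu=0$ for every cylinder function $f$.*

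**Remark.** Andjel and Guiol [1, Theorem 1.1] proved this assuming $\nu_1\in\mathcal I$, and conjectured that the assumption could be dropped. Our zero–one argument is in the spirit of a theorem of Andjel and Mountford [2], according to which explosions occur at times fixed by the initial configuration.

Now let $p$ be a random walk on $\mathbb Z^d$. Liggett [10] showed that every $\nu_\rho$ is invariant. For irreducible walks, Guiol [7] showed that their mixtures are the only invariant measures that are also translation invariant. Andjel and Guiol [1, Theorems 1.5 and 1.6] removed translation invariance on $\mathbb Z$, for zero-mean walks and for nearest-neighbor walks. As far as we know, the question remained open for $d\ge2$ and for general walks on $\mathbb Z$.

**Theorem 1.2.** *Let $\mathbf S$ be $\mathbb Z^d$, or any countably infinite Abelian group. Let $p(x,y)=p(y-x)$, where the support of $p$ generates $\mathbf S$ as a group. Then $\mathcal I$ is the set of exchangeable measures, that is, of mixtures of the $\nu_\rho$, $0\le\rho\le1$.*

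The hypothesis on $p$ is necessary: without it, the cosets of the generated subgroup evolve separately.

For a positive function $\pi$, let $\nu^\pi$ be the product measure with densities $\pi(x)/(1+\pi(x))$. When $\pi p=\pi$, Liggett [10] expected the following consequence of Theorem 1.2, and proved it under a regularity assumption.

**Corollary 1.3.** *In the setting of Theorem 1.2, $\nu^\pi$ is invariant if and only if $\pi$ is constant.*

Section 2 collects basic facts, and Section 3 proves Theorem 1.1. The remaining sections, which do not use Section 3, prove Theorem 1.2. Section 4 shows that a randomly thinned initial law becomes exchangeable on time average. Section 5 deduces that an extremal $\mu\in\mathcal I$ dominates some $\nu_\rho$, with an excess density that vanishes far upstream. Such an excess could still reach the origin in rare, very fast bursts. Sections 6 and 7 exclude this.

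Throughout, $P\phi(x)=\sum_yp(x,y)\phi(y)$, $P^*\phi(x)=\sum_y\phi(y)p(y,x)$ and $\langle\phi,\psi\rangle=\sum_x\phi(x)\psi(x)$. Stochastic order is written $\preceq$, and $\lambda(\rho)=\rho/(1-\rho)$. The symbols $\mathbf P,\mathbf E$ refer to the particle system, and $\mathbb P,\mathbb E$ to auxiliary chains.

## 2. The construction

We assume that $p$ is as in Theorem 1.1 or as in Theorem 1.2. In the second case the continuous-time kernel $p_s$ satisfies
$$\|p_s(x,\cdot)-p_s(y,\cdot)\|_1\to0\qquad(s\to\infty)\tag{2.1}$$
for all $x,y$, and so does the reversed kernel. Indeed, the numbers of steps of each kind are independent Poisson variables, and a Poisson law of large mean is close to its unit shift. This gives (2.1) when $p(y-x)>0$, and hence always. In particular $\sup_yp_s(0,y)\to0$. So in both cases the chain leaves every finite set almost surely.

We build all processes from the same clocks, with an independent chain attached to each ring, as in [1, Section 2]. A finite configuration then evolves as a Markov chain with bounded rates and a fixed number of particles. We denote its rate matrix, diagonal included, by $q$. The construction is monotone. In general, $\eta_t$ is the increasing limit, as the finite set $B$ increases to $\mathbf S$, of the process $\eta^B_t$ started from $\eta_01_B$. The semigroup is denoted by $S(t)$.

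Call each transition $X_k\to X_{k+1}$ with $k<\tau$ a *step from* $X_k$. The *flux* at $x$ and its time integral are
$$j(x,\zeta)=\sum_y\zeta(y)\,\mathbb E^y\sum_{k<\tau}1\{X_k=x\},\qquad u_t(x)=\int_0^tj(x,\eta_s)\,ds .$$
The function $j(x,\cdot)$ is increasing, is continuous along increasing sequences, and vanishes when $x$ is a hole. For finite initial configurations and the bounded functions $\phi$ used below, Dynkin's formula shows that
$$\langle\phi,\eta_t-\eta_0\rangle-\langle P\phi-\phi,u_t\rangle\quad\text{is a martingale.}\tag{2.2}$$

If $z$ is a hole of a finite $\zeta$, the processes started from $\zeta$ and $\zeta+e_z$ differ at a single site $Z_t$, the *second-class particle*. It is activated when its clock rings or when a particle of the lower process $\eta$ lands on it. It then steps until it stands at a hole of $\eta_t$. Given the trajectory of $\eta$, the rings at holes form a Poisson process and the steps of $Z$ are fresh steps of the chain.

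Suppose that $\pi>0$ and $P^*\pi=\pi$. Put $\hat p(x,y)=\pi(y)p(y,x)/\pi(x)$ and $\pi^\zeta=\prod_x\pi(x)^{\zeta(x)}$, and let hats refer to $\hat p$. Let $Y_1,Y_2,\dots$ be the distinct sites visited by the $\hat p$-chain, in order of first visit. Reversing paths gives
$$\pi^{\zeta'}q(\zeta',\zeta)=\pi^\zeta\hat q(\zeta,\zeta'),\qquad j(x,\zeta)=\pi(x)\,\hat{\mathbb E}^x\sum_{i\ge1}\frac{\zeta(Y_1)\cdots\zeta(Y_i)}{\pi(Y_i)}.\tag{2.3}$$
The first identity includes the diagonal, because reversal preserves the probability of returning to a site through occupied sites. The second gives $\int j(x,\cdot)\,d\nu^\pi\le\pi(x)$, with equality when $\pi$ is constant.

Call a law $F$ on finite configurations *$\pi$-bounded* if $F(\zeta+e_z)\le\pi(z)F(\zeta)$ whenever $\zeta(z)=0$.

**Lemma 2.1.** *If $F_0$ is $\pi$-bounded and has finite support, then the law $F_t$ of $\eta_t$ is $\pi$-bounded, and $F_t\preceq\nu^\pi$.*

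**Proof.** The property says that $F(\zeta)/\pi^\zeta$ decreases in $\zeta$. By (2.3), this ratio evolves under the semigroup of the $\hat p$-process, which is monotone. The property also bounds the conditional probability that $z$ is occupied, given all other sites, by $\pi(z)/(1+\pi(z))$. This yields the domination. $\square$

We claim no novelty for the next lemma; compare [10].

**Lemma 2.2.** (a) *In the setting of Theorem 1.2, every $\nu_\rho$ is invariant.* (b) *If $p$ is irreducible and recurrent, then $\nu_1\in\mathcal I$.*

**Proof.** Take $\pi$ constant in (a), and an invariant measure of the chain in (b). Start from $\nu^\pi$. Lemma 2.1 gives $\nu^\pi S(t)\preceq\nu^\pi$. Hence $U=\mathbf Eu_t\le t\pi$, and (2.2) with monotone convergence gives
$$P^*U-U=\mathbf E\eta_t-\mathbf E\eta_0\le0 .$$
In (a), $U$ is constant by translation invariance. In (b), $U/\pi$ is nonnegative and superharmonic for a recurrent chain, hence constant. So the ordered measures $\nu^\pi S(t)$ and $\nu^\pi$ have the same densities and coincide. For $\nu_1$, replace $\pi$ by $c\pi$, let $c\to\infty$, and use monotonicity. $\square$

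## 3. Invariant measures and generator

The hypothesis $\nu_1\in\mathcal I$ enters [1] only through Lemma 3.2 of that paper. What [1, Section 3.3] proves is this: the conclusion of Theorem 1.1 holds for any $\mu\in\mathcal I$ under which the rate at which jumping particles reach each given site $x$ is almost surely integrable over the time interval $[0,1]$.

That rate is at most $P^*j(x,\eta_t)$. By [1, Theorem 1.1] and Lemma 2.2(b), we may assume that $\nu_1\notin\mathcal I$ and that $p$ is transient. Theorem 1.1 then follows from the next lemma, by monotonicity and stationarity.

**Lemma 3.1.** *Let $p$ be irreducible and transient, $\nu_1\notin\mathcal I$, and $\eta_0=\mathbf 1$. Then $\int_1^2P^*j(x,\eta_t)\,dt<\infty$ almost surely, for every $x$.*

**Proof.** For a time interval $I\subset[0,2]$, put $u_I(x)=\int_Ij(x,\eta_t)\,dt$.

For $\phi=e_x$, the martingale (2.2) has unit jumps, whose number is at most one plus twice the number of rings at $x$. So $\mathbf E|P^*u_I(x)-u_I(x)|$ is bounded uniformly over the finite approximations. By Fatou's lemma, $u_I(x)$ and $P^*u_I(x)$ are almost surely both finite or both infinite. By irreducibility, the event $E_I=\{u_I(x)=\infty\}$ does not depend on $x$, up to null sets.

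Next we show that $\mathbf P(E_I)\in\{0,1\}$. Fix a finite set $A$, and let $\tilde\eta$ be the process that ignores all rings in $A$. Let $G$ be the Green function of $p$. For the finite approximations consider
$$\Phi=\sum_yG(y,x)\,|\eta(y)-\tilde\eta(y)| .$$
At a ring outside $A$, the steps made in only one copy carry a discrepancy along a stopped chain, at whose end it may be annihilated. The mean decrease of $\Phi$ is therefore at least the mean number of such steps from $x$. A ring in $A$ raises $\Phi$ by at most $2G(x,x)$, and each site of $A$ contributes at most $G(x,x)$ to $j(x,\cdot)$. Hence
$$\mathbf E\int_0^2|j(x,\eta^B_t)-j(x,\tilde\eta^B_t)|\,dt\le6|A|\,G(x,x).$$
By Fatou's lemma, $E_I$ agrees almost surely with an event independent of the clocks and chains attached to $A$. Since $A$ is arbitrary, $E_I$ is trivial.

Suppose $\mathbf P(E_{[1,2]})>0$, and let $h=1/k$. Some subinterval $I$ of length $h$ has $\mathbf P(E_I)>0$. As $\mathbf 1$ is the largest configuration, moving $I$ earlier cannot decrease this probability. So $\mathbf P(E_{[1-h,1]})=1$.

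Each site is therefore occupied at some time in $[1-h,1]$, and it stays occupied unless its clock rings. Thus $\mathbf P(\eta_1(x)=1)\ge1-h$ for all $h$, so $\nu_1S(1)=\nu_1$. Since $\nu_1S(t)$ decreases in $t$, we get $\nu_1\in\mathcal I$, a contradiction. $\square$

## 4. Coupled process and exchangeability

From now on $p$ is as in Theorem 1.2, and $\hat p(x,y)=p(y,x)$. For a family $\phi_t$, write $\mathcal M_\kappa\phi=\kappa\int_0^\infty e^{-\kappa t}\phi_t\,dt$.

**Proposition 4.1.** *Fix a constant $K$. Let $\kappa_i\to0$, and let $F^i_0$ be $K$-bounded laws with finite support. Then every weak limit point of $\mathcal M_{\kappa_i}F^i$ is exchangeable.*

We want $F_t(\zeta+e_z)$ to be nearly independent of $z$. Its discrete Laplacian in $z$ evolves as a signed distribution for a second-class particle. Where the flux of its absolute value is nearly maximal, the two signs hardly cancel, so the sign is locally constant. But the Laplacian of a bounded function cannot be large and of one sign on a large set. This reasoning is modeled on the Choquet–Deny theorem [3] and the zero–two law [11].

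### 4.1. Notation and definitions

We drop the index $i$ and put $\theta=K/(1+K)$, so that $F_t\preceq\nu_\theta$.

Let $R_k+1$ be the index of the $k$th hole in the sequence $Y_1,Y_2,\dots$. The variables $R_k$ increase with $\zeta$ and have finite mean under $\nu_\theta$. By (2.3), if $z$ is a hole of $\zeta$,
$$j(x,\zeta)=\hat{\mathbb E}^xR_1,\qquad j(x,\zeta+e_z)-j(x,\zeta)=\hat{\mathbb E}^x[R_2-R_1;\,Y_{R_1+1}=z].\tag{4.1}$$
For finite $D$, put
$$\varepsilon(D)=\int\hat{\mathbb E}^0\big[R_2;\ \{Y_1,\dots,Y_{R_2}\}\not\subset D\big]\,d\nu_\theta .$$
The integrand increases with $\zeta$, and $\varepsilon(D)\to0$ as $D\uparrow\mathbf S$.

Let $\mathcal L$ be the rate matrix of $(\eta_t,Z_t)$. For a function $\phi$, let $\Pi^*_\zeta\phi(x)$ be the mean of $\phi$ at the first hole of $\zeta$ met by the reversed walk from $x$, time zero included. For a signed measure $\psi$, let $\psi\Pi_\zeta$ be obtained by moving its mass to the first hole met by the forward walk.

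Set $H_t(\zeta,z)=F_t(\zeta+e_z)$ when $z$ is a hole of $\zeta$, and extend $H_t(\zeta,\cdot)$ to $\mathbf S$ by $\Pi^*_\zeta$. Define
$$m_t(\zeta,\cdot)=(P^*-I)H_t(\zeta,\cdot).$$
Then $m_t$ is summable and vanishes when $z$ is occupied. By Lemma 2.1, $0\le H_t\le KF_t(\zeta)$ and $|m_t|\le KF_t(\zeta)$.

### 4.2. Preliminary results

**Lemma 4.2.** $\partial_tm_t=m_t\mathcal L$.

**Proof.** Put $L^*\phi(\zeta)=\sum_{\zeta'}q(\zeta',\zeta)\phi(\zeta')$, so that $\partial_tF=L^*F$. By (2.3), $L^*$ is the generator of the $\hat p$-process. Evaluate $L^*F$ at $\zeta+e_z$, treating the particle at $z$ as second class. This gives $\partial_tH=m+L^*H$ at holes, and hence $\partial_tH=\Pi^*_\zeta(m+L^*H)$ everywhere.

For bounded $\phi$ we have
$$(P^*-I)\Pi^*_\zeta\phi=\big((P^*-I)\phi\big)\Pi_\zeta .$$
Indeed, the left side is carried by the holes, so it is unchanged by $\Pi_\zeta$. Moreover $\psi=\phi-\Pi^*_\zeta\phi$ is carried by the occupied sites, where $P\Pi_\zeta=\Pi_\zeta$, so $((P^*-I)\psi)\Pi_\zeta=0$. Therefore
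$$\partial_tm=\big((P^*-I)m+L^*m\big)\Pi_\zeta .$$
The two terms describe rings at $Z$ and jumps of $\eta$, and $\Pi_\zeta$ describes the ensuing displacement of $Z$. So the right side is $m\mathcal L$. $\square$

Define $a_t=m_t^-\mathcal L$ on $\{m_t>0\}$ and $a_t=m_t^+\mathcal L$ elsewhere. Then $a_t\ge0$, and for almost every $t$,
$$\partial_tm_t^\pm=m_t^\pm\mathcal L-a_t.\tag{4.2}$$
Put
$$N_t(x)=\sum_\zeta|m_t|(\zeta,x),\qquad A_t(x)=\sum_\zeta a_t(\zeta,x),$$
$$J_t(x)=\sum_{\zeta,z}|m_t|(\zeta,z)\,[j(x,\zeta+e_z)-j(x,\zeta)].$$
By (2.2) and (4.2),
$$\partial_tN=(P^*-I)J-2A.\tag{4.3}$$
By (4.1), $N_t\le J_t\le K\int\hat{\mathbb E}R_2\,d\nu_\theta<\infty$. Splitting according to whether $Y_1,\dots,Y_{R_2}$ all lie in $x+D$, we also get
$$J_t(x)\le|D|\sum_{y\in D}N_t(x+y)+K\varepsilon(D).\tag{4.4}$$

For finite $B$, let $b(B)=\sum_{y\in B}\sum_{z\notin B}p(y,z)$.

**Lemma 4.3.** *Given a finite $B$ and $\varepsilon>0$, there are a finite $B'$ and constants $h,C$, independent of $x$, $t$ and $i$, such that*
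$$\sum_{y\in x+B}N_t(y)\le Kb(B)+\varepsilon+C\int_t^{t+h}\sum_{y\in x+B'}A_s(y)\,ds .$$

**Proof.** By translation take $x=0$. Since $0\le H\le KF$ and $p$ is doubly stochastic, $|\sum_{y\in B}m(\zeta,y)|\le KF(\zeta)b(B)$. Hence
$$\sum_{y\in B}|m(\zeta,y)|\le KF(\zeta)b(B)+2\sum_{y,y'\in B}m^+(\zeta,y)\wedge m^-(\zeta,y').$$
Any two sites have infinitely many common descendants under $p$. Fix $r$, and choose $B'\supset B$ so that each pair $y,y'\in B$ has $r$ common descendants, all reachable from both sites within $B'$.

Let $\mathcal K_s$ be the transition kernel of $(\eta,Z)$, killed when $Z$ jumps out of $B'$. Restrict all measures to $\{z\in B'\}$. By (4.2),
$$m^\pm_{t+h}\ge m_t^\pm\mathcal K_h-\int_0^ha_{t+s}\mathcal K_{h-s}\,ds .$$
The measures $m^+_{t+h}$ and $m^-_{t+h}$ have disjoint supports. So the total mass of $m^+_t\mathcal K_h\wedge m^-_t\mathcal K_h$ is at most $\int_t^{t+h}\sum_{y\in B'}A_s(y)\,ds$.

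Fix $y,y'\in B$. Let $\Gamma$ be the event that one of their $r$ descendants is a hole at time $t$, and that $\eta$ does not change in $B'$ during $[t,t+h]$. A change in $B'$ requires a step from or into $B'$, so
$$\mathbf P(\Gamma^c)\le\theta^r+2K|B'|h .$$
On $\Gamma$, given the trajectory of $\eta$, a second-class particle started at $y$ or at $y'$ stays in $B'$ and ends at that same hole with probability at least $c=c(B',h)>0$. Using $|m_t|\le KF_t$ off $\Gamma$, we obtain
$$\sum_\zeta m_t^+(\zeta,y)\wedge m_t^-(\zeta,y')\le K(\theta^r+2K|B'|h)+c^{-1}\int_t^{t+h}\sum_{z\in B'}A_s(z)\,ds .$$
Choose $r$ large and then $h$ small. $\square$

### 4.3. Proof of Proposition 4.1

Pass to a subsequence along which $\mathcal M_{\kappa_i}N$ and $\mathcal M_{\kappa_i}J$ converge pointwise, to $\bar N$ and $\bar J$. By (4.3), $\mathcal M_{\kappa_i}A$ converges to $\bar A$, where $2\bar A=P^*\bar J-\bar J\ge0$.

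Let $J^*=\sup\bar J<\infty$. If $\bar J(x_l)\to J^*$, then $\bar J(x_l-y)\to J^*$ for every $y$ in the semigroup $\Sigma$ generated by the support of $p$. Every finite set has a translate inside $-\Sigma$, and $2\bar A\le J^*-\bar J$. So we can choose $x_l$ such that
$$\bar J(x_l+y)\to J^*,\qquad \bar A(x_l+y)\to0\qquad\text{for every }y\in\mathbf S.$$
Average (4.4) over time and over $x\in x_l+B$, and apply Lemma 4.3. This gives
$$J^*\le K|D|^2\,b(B)/|B|+K\varepsilon(D).$$
Abelian groups are amenable, so $b(B)/|B|$ can be made arbitrarily small. Letting $D\uparrow\mathbf S$ afterwards gives $J^*=0$. Hence $\bar N\equiv0$.

Finally, $H=\hat p_sH-\int_0^s\hat p_rm\,dr$, and therefore
$$\sum_\zeta|H_t(\zeta,z)-H_t(\zeta,z')|\le K\|\hat p_s(z,\cdot)-\hat p_s(z',\cdot)\|_1+\int_0^s\big(\hat p_rN_t(z)+\hat p_rN_t(z')\big)\,dr .$$
The left side bounds the total variation distance between $F_t$ and its image under the transposition of $z$ and $z'$. Average in time, let $i\to\infty$, and then let $s\to\infty$ using (2.1). Every limit point is invariant under all transpositions. $\square$

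## 5. The lower bound

A measure is invariant exactly when it is invariant for the single kernel $\int_0^\infty e^{-t}S(t)\,dt$. By the ergodic decomposition [6], every element of $\mathcal I$ is a mixture of extremal ones. In view of Lemma 2.2(a), it remains to show that each extremal $\mu\in\mathcal I$ is some $\nu_\rho$.

### 5.1. Notation and definitions

Fix such a $\mu$, and let $\rho=\max\{r:\nu_r\preceq\mu\}$. We may assume $\rho<1$. Put
$$\delta(x)=\mu\{\eta(x)=1\}-\rho\ge0 .$$
Our goal is to prove $\delta\equiv0$. From now on $\xi_0\le\eta_0$ have laws $\nu_\rho$ and $\mu$, respectively.

For $0<\kappa\le1/2$, put $n=1/\kappa$ and
$$g(x)=\sum_{k\ge0}(1-\kappa)^kp^k(x,0),\qquad\alpha=\kappa Pg,$$
$$\Lambda_x(v)=\sum_yg(y-x)v(y),\qquad\mathcal Av(x)=\sum_y\alpha(y-x)v(y).$$
Then $\alpha$ is a probability measure, $\sum g=n$, and $Pg-g=\alpha-e_0$. Also $\max g=g(0)=o(n)$, by (2.1). For finite systems, (2.2) says that
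$$W^x_t=\Lambda_x(\eta_t)-\Lambda_x(\eta_0)-(\mathcal Au_t-u_t)(x)\tag{5.1}$$
is a martingale.

### 5.2. The excess density

**Lemma 5.1.** *If a mixture of the $\nu_r$ is stochastically dominated by $\mu$, then its mixing measure is carried by $[0,\rho]$.*

**Proof.** Suppose that $[a,1]$ has mass $c>0$. Conditioning a monotone coupling on $r\ge a$ gives a probability measure $\mu'$ with $\nu_a\preceq\mu'$ and $d\mu'/d\mu\le1/c$.

The averages $\mathcal M_\kappa(\mu'S(\cdot))$ have the same two properties. A weak-star limit point of their densities in $\mathbf L^\infty(\mu)$, as $\kappa\to0$, defines an invariant measure with bounded density. By extremality it equals $\mu$. So $\nu_a\preceq\mu$, and $a\le\rho$. $\square$

**Lemma 5.2.** $\Lambda_0(\delta)=o(n)$ *as* $\kappa\to0$.

**Proof.** Fix $\theta<1$. Thin $\xi_0$ and $\eta_0$ with the same independent coins, retaining each site with probability $\theta$, and restrict to a finite set $B$. Call the resulting processes $\xi'_t\le\eta'_t$. The law of $\eta'_0$ is $\lambda(\theta)$-bounded. Put
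$$\Delta_t=\mathbf E\Lambda_0(\eta'_t-\xi'_t),\qquad w_t(x)=\mathbf E[j(x,\eta'_t)-j(x,\xi'_t)] .$$
By (4.1), $w_t\ge\mathbf E(\eta'_t-\xi'_t)$. Since $\alpha\ge\kappa(g-e_0)$, (5.1) gives $\partial_t\Delta_t\ge\kappa\Delta_t-2w_t(0)$. Integrating against $e^{-\kappa t}$,
$$\theta\kappa\Lambda_0(\delta1_B)=\kappa\Delta_0\le2\mathcal M_\kappa w(0).$$
As $B\uparrow\mathbf S$, the average of $\mathbf Ej(0,\xi'_t)$ tends to $\lambda(\theta\rho)$. Choose $B=B_\kappa$ so large that this average and the left side above are within $\kappa$ of their limits.

The averaged laws of $\eta'_t$ are dominated by both $\mu$ and $\nu_\theta$. By Proposition 4.1 and Lemma 5.1, their limit points are mixtures of $\nu_r$ with $r\le\rho$. The integrals of $j(0,\cdot)$ pass to the limit, because $j(0,\zeta)-j(0,\zeta1_D)$ has integral at most $\varepsilon(D)$ under any measure dominated by $\nu_\theta$. Thus
$$\theta\limsup_{\kappa\to0}\kappa\Lambda_0(\delta)\le2\big(\lambda(\rho)-\lambda(\theta\rho)\big).$$
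Let $\theta\uparrow1$. $\square$

We need this estimate at stopping times as well. Define
$$\gamma(x)=\limsup_{B\uparrow\mathbf S}\ \sup_{\sigma\le n}\ \mathbf E\,|\kappa\Lambda_x(\eta^B_\sigma)-\rho|,$$
where the supremum is over stopping times.

**Lemma 5.3.** *For each fixed $k\ge0$, $\mathcal A^k\gamma(0)\to0$ as $\kappa\to0$.*

**Proof.** Fix $\rho'\in(\rho,1)$, and let $\bar\xi_0\ge\xi_0$ have law $\nu_{\rho'}$. Divide $[0,n]$ into $l$ equal intervals, and let $\sigma^+$ be the first grid point not smaller than $\sigma$.

Let $\omega n$ be the expected maximum, over these intervals, of the integrated flux of $\bar\xi$ at a given site. By stationarity, for every $r>0$,
$$\omega\le r/l+\int(j(0,\cdot)-r)^+\,d\nu_{\rho'} .$$
So $\omega\to0$ as $l\to\infty$, uniformly in $\kappa$. If $\chi$ is a finite process started at time $\sigma$ with $\chi_\sigma\le\bar\xi_\sigma$, then (5.1) and monotonicity give
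$$\mathbf E\,\big|\mathbf E[\Lambda_x(\chi_{\sigma^+})\mid\mathcal F_\sigma]-\Lambda_x(\chi_\sigma)\big|\le2\omega n.\tag{5.2}$$

Put $s=\sqrt{\kappa g(0)}$. Under a Bernoulli measure, $\kappa\Lambda_x$ has standard deviation at most $s$. Apply (5.2) to $\xi^B$ and $\bar\xi^B$, and bound the deviation at $\sigma^+$ by the sum of the deviations at the grid points. In the limit $B\uparrow\mathbf S$, uniformly in $\sigma$, both
$$\mathbf E|\kappa\Lambda_x(\xi^B_\sigma)-\rho|\quad\text{and}\quad\mathbf E|\kappa\Lambda_x(\bar\xi^B_\sigma)-\rho'|$$
are at most $2\omega+(l+1)s$. Since $\eta^B\ge\xi^B$, this controls the negative part of $\kappa\Lambda_x(\eta^B_\sigma)-\rho$.

For the positive part, take $\chi_\sigma=\eta^B_\sigma\wedge\bar\xi^B_\sigma$. Then
$$\Lambda_x(\eta^B_\sigma)\le\Lambda_x(\chi_\sigma)+n-\Lambda_x(\bar\xi^B_\sigma),\qquad\chi_{\sigma^+}\le\eta_{\sigma^+}.$$
At each fixed time, $\mathbf E(\kappa\Lambda_x(\eta_t)-\rho)^+\le\kappa\Lambda_x(\delta)+s$. Another application of (5.2) yields
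$$\gamma(x)\le1-\rho'+6\omega+(l+1)\big(\kappa\Lambda_x(\delta)+3s\big).$$
The value at the origin of $\mathcal A^k$ applied to $x\mapsto\kappa\Lambda_x(\delta)$ is
$$\sum_{i\ge k}\binom ik\kappa^{k+1}(1-\kappa)^{i-k}P^{*i}\delta(0)\le C_k\,\kappa\sum_{i\ge0}(1-\kappa/2)^iP^{*i}\delta(0).$$
This tends to zero, by Lemma 5.2 with $\kappa/2$ in place of $\kappa$. Let $\kappa\to0$, then $l\to\infty$, then $\rho'\uparrow1$. $\square$

## 6. A Harnack inequality

The integrated flux is nonnegative and, by (5.1) and Lemma 5.3, almost $\mathcal A$-harmonic. We show that it is almost constant. The next lemma is related to gradient estimates on Abelian groups and nonnegatively curved graphs [4, 9]. We need a constant that is independent of the walk, since $\alpha$ varies with $\kappa$.

**Lemma 6.1.** *There is a universal constant $C$ with the following property. Let $\mathcal Av(x)=\mathbb Ev(x+Y)$, where $Y$ is any random element of a countable Abelian group. Let $v\ge0$ be bounded, and put $f=|v-\mathcal Av|$. Then*
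$$\mathbb E|v(Y)-v(0)|\le C\,(v(0)+1)^{11/12}+C\sum_{k\ge0}(k+1)^{-3}\mathcal A^k(f^2)(0).$$

**Proof.** Replace $v$ by $v+1$. Put $\beta=11/12$, $h=f+\mathcal Af$ and $D(x)=\mathbb E|v(x+Y)-v(x)|$. By commutativity and Jensen's inequality,
$$\mathcal AD(x)\ge\mathbb E|\mathcal Av(x+Y)-\mathcal Av(x)|\ge D(x)-h(x).$$
There is $c>0$ such that $1+\beta(t-1)-t^\beta\ge c(t-1)^2/(t+1)$ for all $t\ge0$. Take $t=v(x+Y)/v(x)$, multiply by $v(x)^\beta$, and average. Using $v\ge1$ and the Cauchy–Schwarz inequality,
$$v^\beta-\mathcal A(v^\beta)\ge-f+\frac{c\,v^{\beta-1}D^2}{v+\mathcal Av}.$$
Choose $b$ with $cb^3\ge144$, and let $Q=D-bv^\beta$. We claim that, with $C_1=b+49$,
$$\mathcal AQ-Q\ge16\,Q^{3/4}-C_1h\qquad\text{on }\{Q>0\}.\tag{6.1}$$
The two preceding estimates give
$$\mathcal AQ-Q\ge-(1+b)h+\frac{bc\,v^{\beta-1}D^2}{v+\mathcal Av}.$$
If $f\le v$, then $Q\le D\le v+\mathcal Av\le3v$ and $D\ge bv^\beta$. The last term is then at least $\frac13cb^3v^{3/4}\ge16Q^{3/4}$. If $f>v$, then $f>1$ and $Q\le3f$, so $16Q^{3/4}\le48h$. This proves (6.1).

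Put $z_k=(k+1)^4$, so that $z_{k+1}-z_k\le15(k+1)^3$. Where $Q>z_k$, (6.1) gives
$$\mathcal AQ-z_{k+1}\ge Q-z_k+(k+1)^3-C_1h .$$
Consequently, everywhere,
$$\mathcal A(Q-z_{k+1})^+\ge(Q-z_k)^+-\frac{C_1^2h^2}{4(k+1)^3}.$$
Apply $\mathcal A^k$ at the origin and sum over $k$. Since $Q$ is bounded, $(Q-z_k)^+=0$ for large $k$. Hence
$$Q(0)\le1+\tfrac14C_1^2\sum_k(k+1)^{-3}\mathcal A^k(h^2)(0).$$
Finally, $h^2\le2f^2+2\mathcal A(f^2)$. $\square$

Fix $M\ge1$ and $\epsilon\in(0,1]$, and put $T=\epsilon n$. Let $u^B_t$ be the integrated flux of $\eta^B$, and define
$$\sigma=T\wedge\inf\{t:u^B_t(0)\ge MT\}.$$
By continuity, $u^B_\sigma(0)=u^B_T(0)\wedge MT$.

**Proposition 6.2.** *As $\kappa\to0$,*
$$\limsup_{B\uparrow\mathbf S}\ \mathbf E\sum_x\alpha(x)\,|u^B_\sigma(x)-u^B_\sigma(0)|=o(n).$$

**Proof.** Write $u=u^B_\sigma$ and $f=|u-\mathcal Au|$. By (4.1), $u\le|B|T$, so $u$ is bounded.

We first estimate the martingale (5.1). A jump from $y$ to $y'$ adds to the quadratic variation of $W^0$ the amount
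$$(g(y')-g(y))^2=g(y')^2-g(y)^2+2g(y)\big(g(y)-g(y')\big).$$
Summed over jumps, the first two terms telescope to at most $\sum g^2\le g(0)n$. Since $g-Pg\le e_0$, the conditional mean of the last term is at most $2g(0)$ times the mean number of steps from the origin in that jump. The same argument applies at every $x$, so
$$\mathbf E(W^x_\sigma)^2\le g(0)\big(n+2\mathbf Eu(x)\big).$$
Also (5.1) gives $\mathbf E\mathcal Au\le\mathbf Eu+n$, so $\mathbf E\mathcal A^ku(0)\le(M+k)n$.

Now $f(x)\le|\Lambda_x(\eta^B_\sigma)-\Lambda_x(\eta^B_0)|+|W^x_\sigma|$, and the first term is at most $n$. Hence $\kappa^2\mathbf E\mathcal A^k(f^2)(0)\le4(1+M+k)$, and
$$\limsup_B\kappa^2\,\mathbf E\mathcal A^k(f^2)(0)\le4\mathcal A^k\gamma(0)+2\kappa g(0)(1+2M+2k).$$
By Lemma 5.3 and dominated convergence,
$$\lim_{\kappa\to0}\limsup_B\ \kappa^2\sum_k(k+1)^{-3}\,\mathbf E\mathcal A^k(f^2)(0)=0 .$$
Apply Lemma 6.1 to $v=\kappa u/s$, with $s>0$ fixed. The quantity in the proposition, divided by $n$, then has upper limit at most $Cs(M/s+1)^{11/12}$. Let $s\to0$. $\square$

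## 7. The upper bound

We compare $\eta$ with a process whose particles die after about $n$ steps. To compensate for the deaths, we give that process a reserve of extra particles at time zero. By Proposition 6.2, a reserve of density $M\epsilon$ suffices up to time $\sigma$. So sparse a reserve barely changes the flux of $\nu_\rho$.

### 7.1. A process with killing

Make each step fatal with probability $\kappa$, in which case the particle is removed. Allow any finitely supported initial configuration $\zeta:\mathbf S\to\{0,1,2,\dots\}$.

Such a configuration is first *stabilized*. Its particles are inserted one at a time, and each steps until it dies or stands on an otherwise empty site. By the Abelian property [5], the joint law of the result $\zeta^\circ$ and of the step counts does not depend on the order of insertion.

Let $V_t(\zeta)$ be the expected number of steps from the origin up to time $t$, including fatal steps and those of the stabilization. Put
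$$\nabla_xV_t(\zeta)=V_t(\zeta+e_x)-V_t(\zeta),$$
$$\Theta_xV_t(\zeta)=e_0(x)+(1-\kappa)\sum_yp(x,y)\nabla_yV_t(\zeta)-\nabla_xV_t(\zeta).$$
Thus $\Theta_xV_t$ is the gain from forcing an extra particle at $x$ to step immediately.

**Lemma 7.1.**

(a) $0\le\nabla_xV_t(\zeta)\le g(x)$, *and $\nabla_xV_t(\zeta)$ increases with $\zeta$.*

(b) $\Theta_xV_t(\zeta)\ge0$, *with equality if $\zeta(x)\ge1$.*

(c) $\partial_tV_t(\zeta)\ge\sum_{x:\zeta(x)\ge1}\Theta_xV_t(\zeta-e_x)$.

**Proof.** Insert the extra particle last. Then $\nabla_xV_t$ is the expected number of steps from the origin made by a second-class particle started at $x$. This is at most $g(x)$.

Consider two second-class particles in environments $\zeta_t\le\zeta'_t$, with the same clocks, the same path and the same fatal step. If the one in $\zeta'$ starts no further back along the path, it is never overtaken. Indeed, its site is a hole of both environments, so the other particle can step past it only after a ring at that site, which moves both. This proves the monotonicity in (a) and the inequality in (b). If $\zeta(x)\ge1$, then $\zeta^\circ(x)=1$ and the first step is immediate anyway. This gives the equality in (b).

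For $\{0,1\}$-valued $\zeta$, (c) holds with equality, being the backward equation. In general, therefore,
$$\partial_tV_t(\zeta)=\mathbf E\sum_{x:\zeta^\circ(x)=1}\Theta_xV_t(\zeta^\circ-e_x).$$
For $x$ with $\zeta(x)\ge1$, first stabilize $\zeta-e_x$, obtaining $\chi$. On $\{\chi(x)=0\}$ we have $\zeta^\circ=\chi+e_x$. So by (b),
$$\Theta_xV_t(\zeta-e_x)=\mathbf E[\Theta_xV_t(\chi);\chi(x)=0]\le\mathbf E\,\Theta_xV_t(\zeta^\circ-e_x).$$
Summing over $x$ proves (c). $\square$

### 7.2. Some auxiliary results

Put $s=\kappa MT=M\epsilon$. For finite $D$, let $\beta_D$ consist of independent Poisson variables of mean $s$ on $D$, independent of everything else.

**Lemma 7.2.**
$$\mathbf Eu^B_\sigma(0)\le\sup_D\mathbf EV_T(\eta^B_0+\beta_D)+\sum_x\alpha(x)\,\mathbf E\big(u^B_\sigma(x)-MT\big)^+ .$$

**Proof.** Let $\zeta\in\mathbf X$ be finite, and let $\beta$ be any finite collection of extra particles. Consider a ring at an occupied site $x$ in the process *without* killing, and put $\chi=\zeta-e_x+\beta$. The jump changes $V_t(\zeta+\beta)$ by $\nabla_{X_\tau}V_t(\chi)-\nabla_xV_t(\chi)$. By Dynkin's formula, the mean of this change plus the mean number of steps from the origin is
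$$\mathbb E^x\sum_{k<\tau}\Big(\Theta_{X_k}V_t(\chi)+\kappa\sum_yp(X_k,y)\nabla_yV_t(\chi)\Big).$$
The terms $\Theta_{X_k}$ with $k\ge1$ vanish by Lemma 7.1(b). Sum over $x$, and use (a) and (c):
$$j(0,\zeta)+L[V_t(\cdot+\beta)](\zeta)\le\partial_tV_t(\zeta+\beta)+\kappa\sum_yP^*j(y,\zeta)\,\nabla_yV_t(\zeta+\beta).\tag{7.1}$$

For a finitely supported function $r\ge0$, let $\bar V_t(\zeta,r)$ be the mean of $V_t(\zeta+\beta)$ when $\beta$ is Poisson with intensity $r$. Its derivative in $r(y)$ is the mean of $\nabla_yV_t(\zeta+\beta)$. Define
$$r_t(y)=\kappa\big(MT1_D(y)-P^*u^B_t(y)\big)^+,\qquad\Phi_t=u^B_t(0)+\bar V_{T-t}(\eta^B_t,r_t).$$
In the drift of $\Phi$, the decrease of $r_t(y)$ cancels the $y$th term of the sum in (7.1) for as long as $r_t(y)>0$. Afterwards that term is at most $\kappa P^*j(y,\eta^B_t)g(y)$. Since $u^B_\sigma(0)\le\Phi_\sigma$, optional stopping gives
$$\mathbf Eu^B_\sigma(0)\le\mathbf EV_T(\eta^B_0+\beta_D)+\kappa\sum_yg(y)\,\mathbf E\big(P^*u^B_\sigma(y)-MT1_D(y)\big)^+ .$$
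Let $D\uparrow\mathbf S$, apply Jensen's inequality to $P^*$, and use $\kappa Pg=\alpha$. $\square$

**Lemma 7.3.** *For fixed $M$,*
$$\limsup_{\epsilon\to0}\ \limsup_{\kappa\to0}\ \sup_{B,D}\ T^{-1}\,\mathbf EV_T(\eta^B_0+\beta_D)\le\lambda(\rho).$$

**Proof.** By Lemma 7.1(a), replacing $\eta^B_0$ by $\xi^B_0$ costs at most $\Lambda_0(\delta)$. This is $o(n)$ by Lemma 5.2.

Let the particles of $\beta_D$ step independently, each until it dies or stands at a hole of $\xi_0$. By Lemma 7.1(b), this can only increase the expected value of $V_T$, provided we count the steps made from the origin on the way. By path reversal, the expected number of these steps is at most $s\,\mathbb E\sum_{k<\tau^*}(1-\kappa)^k$. Here $\tau^*$ is the time at which the reversed walk from the origin first meets a hole of $\xi_0$. Since $\tau^*<\infty$ almost surely, this bound is $o(n)$.

Given $\xi_0$, the numbers of survivors at the holes $z$ are independent Poisson variables. Their means are at most $s\,a(z)$, where
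$$a(z)=\sum_y\mathbb P^y(\text{the first hole of }\xi_0\text{ met is }z).$$
Translation invariance gives $\mathbf Ea(z)=1$.

Fix $\theta\in(0,1)$. At each hole with $s\,a(z)\le\theta$, keep one survivor if there is any. Together with $\xi^B_0$, the kept particles form a configuration dominated by $\nu_{\rho'}$, where $\rho'=\rho+(1-\rho)\theta$. Killing only lowers the flux, so the expected value of $V_T$ for this configuration is at most $\lambda(\rho')T$.

The remaining survivors at $z$ have conditional mean at most $s\,a(z)\min(1,s\,a(z)/\theta)$, and each adds at most $g(z)$. Since $\sum g=n$ and $ns=MT$, we obtain, uniformly in $B$ and $D$,
$$T^{-1}\mathbf EV_T(\eta^B_0+\beta_D)\le\lambda(\rho')+M\,\mathbf E\big[a(0)\min(1,M\epsilon\,a(0)/\theta)\big]+o(1)$$
as $\kappa\to0$. Let $\epsilon\to0$, using dominated convergence, and then let $\theta\to0$. $\square$

### 7.3. Proof of Theorem 1.2

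Since $u^B_\sigma(0)\le MT$, the last term in Lemma 7.2 is bounded by the quantity in Proposition 6.2. Let $B\uparrow\mathbf S$ and apply Lemma 7.3. With $T=\epsilon/\kappa$, we get
$$\limsup_{\epsilon\to0}\ \limsup_{\kappa\to0}\ T^{-1}\,\mathbf E\big[u_T(0)\wedge MT\big]\le\lambda(\rho).\tag{7.2}$$

On the other hand, (4.1) gives $j(0,\eta_t)\ge j(0,\xi_t)+\eta_t(0)-\xi_t(0)$. The right side has mean $\lambda(\rho)+\delta(0)$ and is at most $j(0,\xi_t)+1$. By Jensen's inequality and the stationarity of $\xi$, for every $T$,
$$T^{-1}\,\mathbf E\big[u_T(0)\wedge MT\big]\ge\lambda(\rho)+\delta(0)-\int\big(j(0,\cdot)+1-M\big)^+\,d\nu_\rho .$$
Compare this with (7.2) and let $M\to\infty$. It follows that $\delta(0)=0$.

Every translate of $\mu$ is extremal and has the same value of $\rho$, so $\delta\equiv0$. The ordered measures $\nu_\rho\preceq\mu$ thus have the same densities, and $\mu=\nu_\rho$. $\square$
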